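\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\rhd}{r_{\mathrm{hd}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{What determines the diversity-multiplexing tradeoff of
half-duplex relaying? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolte, \"Ozg\"ur and Diggavi found the diversity-multiplexing tradeoff
(DMT) of a half-duplex relay channel whose two hops are equally strong
and whose direct link has arbitrary strength, when channels are known
only at the receivers. They also found the DMT of two parallel relays.
Their proofs solve a sequence of outage optimization problems by case
analysis. We prove both theorems in full without solving these problems.
The outage condition of dynamic decode-and-forward can be written as a
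bound on a product, and two linear estimates then give its diversity.
The same estimate for a product handles dynamic quantize-map-and-forward
on the parallel network. The converses test a code against explicit
channel states and need neither the full-duplex tradeoff nor the
tradeoff under global channel knowledge. We include short proofs of the
underlying coding statements, so only textbook information theory is
assumed.
\end{abstract}

\section{Introduction}

The diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT}
describes how quickly the error probability on a fading channel can fall
while the rate grows with the SNR. A half-duplex relay has to divide its
time between listening and transmitting, and it makes this choice
knowing only its incoming channel. Two early results for one relay call
for different choices.
\begin{itemize}
\item If the three links are equally strong, Pawar, Avestimehr and Tse
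\cite{PAT} showed that it is optimal to listen for half of the block and
use quantize-map-and-forward (QMF) \cite{ADT}. This is \emph{static QMF}.
\item If the direct link is absent, G\"und\"uz, Goldsmith and Poor
\cite{GGP} showed that it is optimal to listen until the message can be
decoded. This is the \emph{dynamic decode-and-forward} (DDF) strategy of
Azarian, El Gamal and Schniter \cite{AES}.
\end{itemize}

Kolte, \"Ozg\"ur and Diggavi \cite{KOD}, building on \cite{OD,KO}, proved
that when the two hops are equally strong, one of these strategies is
optimal at every multiplexing gain and for every strength of the direct
link. They also proved that two parallel relays need a third strategy,
QMF with a dynamic schedule. Their proofs are the only ones we know of.
For one relay they derive five tradeoffs: those of the full-duplex
channel, static QMF and DDF, and variational formulas under global and
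local channel state information (CSI). The DDF computation, done for
hops of unequal strength, optimizes first for a fixed listening time and
then over that time, and tabulates twenty parameter ranges. The
conference version \cite{KO} states its outcome without the derivation.

We give a shorter proof of both theorems. It differs in three ways.
\begin{itemize}
\item For DDF we eliminate the listening time at the start. Outage then
reads $(\alpha-r)(\beta-r)<r(r-\gamma)$, and a linear bound on each side
finishes the proof (Lemma~\ref{lem:ddf}). This replaces
\cite[Appendix~A]{KOD}.
\item On the parallel network, one inequality gives the diversity of
both static and dynamic QMF (Lemma~\ref{lem:parach}). This replaces the
geometric case analysis of \cite[Lemma~8]{KOD}.
\item All converses come from one test, applied directly to the code
(Lemma~\ref{lem:test}). No auxiliary tradeoff or min-max-min Laplace
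principle is needed. The test allows schedules that depend on the
received signal, and it lets the parallel relays follow different rules,
whereas \cite[Lemma~10]{KOD} takes the rules to be equal.
\end{itemize}

Several ingredients are not ours. From \cite{KOD} we take the dynamic
schedule, the critical channel states, and the idea of letting an
adversary fade the remaining links after the relay has chosen its
schedule. Lemma~\ref{lem:static} is essentially the computation in
\cite[Appendix~A]{PAT}. The linear bound on a product is a standard
device \cite{McC}. We do not reprove the intermediate formulas of
\cite{KOD} for unequal hops, which are not part of the two theorems.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main}
states the theorems. They are proved in Sections~\ref{sec:single}
and~\ref{sec:par}. The appendices contain the two coding arguments.

\section{Model and Preliminaries}\label{sec:model}

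\subsection{Model}

We use the model of \cite{KOD}. Logarithms are natural and
$x^+=\max(x,0)$. Let $p,c\ge0$ and $\rho>1$. The \emph{$(p,p,c)$-relay
channel} has independent gains $g_{sr},g_{rd}\sim\mathcal{CN}(0,\rho^p)$
and $g_{sd}\sim\mathcal{CN}(0,\rho^c)$, constant over a block of $n$
slots. In slot $j$ the destination receives
\[
y_d[j]=g_{sd}x_s[j]+g_{rd}x_r[j]+z_d[j].
\]
If the relay listens, then $x_r[j]=0$ and $y_r[j]=g_{sr}x_s[j]+z_r[j]$.
If it transmits, then $y_r[j]=0$. The noises are independent
$\mathcal{CN}(0,1)$, and each transmitted signal has average power at
most one for every realization of the gains. The source knows none of
the gains and the destination knows all of them. The relay chooses its
mode and its symbol from $g_{sr}$ and its past observations.

The \emph{parallel relay network} consists of two independent copies of
this channel, called branches, with $p=1$ and $g_{sd}=0$. The source may
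send different words on the two branches, and the destination sees their
outputs separately.

A family of codes indexed by $\rho$, with unrestricted block lengths,
has multiplexing gain $r$ and diversity $d$ if its rate $R$ and average
error probability $P_e$ satisfy $R/\log\rho\to r$ and
$P_e=\rho^{-d+o(1)}$. The DMT $d^*(r)$ is the supremum of such $d$. We
take $r>0$ throughout; as usual, $d^*(0)$ means the limit as
$r\downarrow0$.

\subsection{Preliminaries}

The \emph{exponent} of a link with gain $g$ and average SNR $\rho^a$ is
$\min\{a,(\log|g|^2/\log\rho)^+\}$. Write $\alpha,\beta,\gamma$ for the
exponents of $g_{sr},g_{rd},g_{sd}$. A \emph{state} is a point
$(\alpha,\beta,\gamma)\in[0,p]^2\times[0,c]$, and its \emph{cost} is
\[
s=(p-\alpha)+(p-\beta)+(c-\gamma).
\]
For a listening fraction $t\in[0,1]$, the two cuts have the values
\[
I_1=t\max(\alpha,\gamma)+(1-t)\gamma,\qquad
I_2=t\gamma+(1-t)\max(\beta,\gamma),
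\]
and we put $I=\min(I_1,I_2)$. Note that $I_1$ is nondecreasing and $I_2$
is nonincreasing in $t$. For the parallel network we set $c=\gamma=0$
and add over the branches:
\[
s=\sum_{i=1}^2(2-\alpha_i-\beta_i),\qquad
I=\sum_{i=1}^2\min\{t_i\alpha_i,\,(1-t_i)\beta_i\}.
\]

The next two lemmas connect these quantities with codes. They hold for
both networks and are proved in the appendices. The first is the usual
outage bound for QMF \cite{ADT} and DDF \cite{AES}.

\begin{lem}\label{lem:code}
At multiplexing gain $r$, the following strategies have diversity at
least $d$.
\begin{enumerate}
\item[(a)] QMF in which each relay listens for a fraction $t(\alpha)$
determined by its incoming exponent, if every state with $I<r$ has
$s\ge d$.
\item[(b)] DDF on the single relay channel, with $t=\min(1,r/\alpha)$,
if every state with $\alpha<r$ or $I_2<r$ has $s\ge d$.
\end{enumerate}
\end{lem}

For an arbitrary code, let $t$ be the expected fraction of slots in
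which the relay listens, given the gains. The relay's observations do
not involve $g_{rd}$ or $g_{sd}$, so $t$ is a function of $g_{sr}$ alone.

\begin{lem}\label{lem:test}
Consider a family of codes with multiplexing gain greater than $r$.
Suppose that for each large $\rho$ there is an $\alpha$ with this
property: for every $t$ that the code uses when
$|g_{sr}|^2\le\rho^\alpha$, some state with first-hop exponent $\alpha$
has $I\le r$ and $s\le d$. Then the diversity is at most $d$. For the
parallel network, read $\alpha$, $t$ and $g_{sr}$ as pairs.
\end{lem}

\section{Main Results}\label{sec:main}

The following are Theorems~1 and~2 of \cite{KOD}.

\begin{thm}\label{thm:single}
The DMT of the $(p,p,c)$-relay channel is
\[
D_1(r)=\begin{cases}
(p-r)^++(c-r)^+ & \text{if } c\ge p,\\
p+c-2r & \text{if } c<p,\ r\le c,\\
p-\dfrac{(p-c)r}{p-r} & \text{if } c<p,\ c<r<\frac p2,\\
p+c-2r & \text{if } c<p,\ \frac p2\le r\le\frac{p+c}2.
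\end{cases}
\]
DDF attains it in the third case. Static QMF with $t=1/2$ attains it in
the other three.
\end{thm}

\begin{thm}\label{thm:par}
The DMT of the parallel relay network is
\[
D_2(r)=\begin{cases}
2-\dfrac r{1-r} & \text{if } r<\frac12,\\
2-2r & \text{if } \frac12\le r\le1.
\end{cases}
\]
Dynamic QMF attains it in the first case, and static QMF with
$t_1=t_2=1/2$ in the second. DDF is strictly suboptimal for all $0<r<1$.
\end{thm}

Both formulas are continuous in $r$. For the converses it is therefore
enough to verify the hypothesis of Lemma~\ref{lem:test} with $d=D_i(r)$
throughout the stated range. The lemma then gives $d^*(r)\le D_i(r')$
for all $0<r'<r$, and we let $r'\uparrow r$.

\section{The half-duplex $(p,p,c)$-relay channel}\label{sec:single}

We treat the two strategies first and the converse last.

\subsection{Static QMF}

\begin{lem}\label{lem:static}
QMF with $t=1/2$ has diversity at least $\max\{p+c-2r,\ c-r,\ 0\}$.
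\end{lem}

\begin{proof}
We have $I\ge\gamma$ and $2I\ge\min(\alpha,\beta)+\gamma$. If $I<r$, the
first inequality gives $s>c-r$ and the second gives $s>p+c-2r$. Apply
Lemma~\ref{lem:code}(a).
\end{proof}

This maximum equals $D_1(r)$ in the first, second and fourth cases of
Theorem~\ref{thm:single}.

\subsection{Dynamic decode-and-forward}

\begin{lem}\label{lem:ddf}
If $c<r<p/2$, then DDF has diversity at least
\[
p-r-\frac{r(r-c)}{p-r}=D_1(r).
\]
\end{lem}

\begin{proof}
If $\alpha<r$, then $s>p-r>D_1(r)$. Otherwise $t=r/\alpha$, and $I_2<r$
implies $r\gamma+(\alpha-r)\beta<r\alpha$, that is,
\begin{equation}\label{eq:product}
(\alpha-r)(\beta-r)<r(r-\gamma).
\end{equation}
The two sides satisfy
\begin{align*}
(\alpha-r)(\beta-r)&\ge(p-r)^2-(p-r)(2p-\alpha-\beta),\\
r(r-\gamma)&\le r(r-c)+(p-r)(c-\gamma),
\end{align*}
because the gaps are $(p-\alpha)(p-\beta)\ge0$ and
$(p-2r)(c-\gamma)\ge0$. Hence $(p-r)s>(p-r)^2-r(r-c)$. Apply
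Lemma~\ref{lem:code}(b).
\end{proof}

\subsection{Converse with receive CSI}

\begin{lem}\label{lem:conv}
The DMT of the $(p,p,c)$-relay channel is at most $D_1(r)$.
\end{lem}

\begin{proof}
We exhibit the states required by Lemma~\ref{lem:test}. If $c\ge p$ or
$r\le c$, take $(\min(p,r),\,p,\,\min(c,r))$. Its cost is $D_1(r)$, and
$I_1\le r$ for every $t$.

It remains to treat $c<r\le(p+c)/2$. Put $\tau=\min(r/p,1/2)$ and
\[
\gamma_0=(2r-p)^+,\qquad \beta_0=\frac{r-\tau c}{1-\tau}=p-D_1(r).
\]
Here $0\le\gamma_0\le c$ and $c\le\beta_0\le p$. We fix $\alpha=p$.
\begin{itemize}
\item If $t\ge\tau$, take $(p,\beta_0,c)$. Then
$I_2\le\tau c+(1-\tau)\beta_0=r$, and the cost is $D_1(r)$.
\item If $t<\tau$, take $(p,p,\gamma_0)$. Then
$I_1\le\tau p+(1-\tau)\gamma_0=r$, and the cost is $c-\gamma_0$. For
$r\ge p/2$ this equals $D_1(r)$. For $r<p/2$ it equals $c$, which is less
than $D_1(r)$ because $r/(p-r)<1$.\qedhere
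\end{itemize}
\end{proof}

Lemmas~\ref{lem:static}--\ref{lem:conv} prove Theorem~\ref{thm:single}.

\section{The Parallel Relay Network}\label{sec:par}

Adding the inequalities $(1-\alpha_i)(1-\beta_i)\ge0$ for $i=1,2$ gives
\begin{equation}\label{eq:lin}
\alpha_1\beta_1+\alpha_2\beta_2\ge2-s.
\end{equation}
This accounts for both pieces of $D_2$.

\begin{lem}\label{lem:parach}
QMF with $t_i=1/2$ has diversity at least $2-2r$. For $r<1/2$, QMF with
$t_i=1-(1-r)\alpha_i$ has diversity at least $2-r/(1-r)$.
\end{lem}

\begin{proof}
For the static schedule,
$2I=\sum_i\min(\alpha_i,\beta_i)\ge\sum_i\alpha_i\beta_i\ge2-s$. So $I<r$
implies $s>2-2r$.

For the dynamic schedule, fix a branch and write
$w=(1-r)\alpha_i\in[0,1-r]$. The branch contributes
\[
\min\Big\{\frac{w(1-w)}{1-r},\ w\beta_i\Big\}
\]
to $I$. The first entry is at least $r$ if $w\ge r$, and at least
$w\ge w\beta_i$ if $w\le r$. A contribution smaller than $r$ must
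therefore equal $w\beta_i=(1-r)\alpha_i\beta_i$. If $I<r$, this applies
to both branches, and \eqref{eq:lin} gives $r>(1-r)(2-s)$. Both claims
now follow from Lemma~\ref{lem:code}(a).
\end{proof}

\begin{lem}\label{lem:parconv}
The DMT of the parallel relay network is at most $D_2(r)$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:test} with $\alpha_1=\alpha_2=1$. Given the
listening fractions, number the branches so that $t_1\le t_2$.
\begin{itemize}
\item If $r<1/2$, take $(\beta_1,\beta_2)=(r/(1-r),\,0)$. Then $I\le r$,
since $t_1\le r$ or $1-t_1\le1-r$.
\item If $r\ge1/2$, take $(\beta_1,\beta_2)=(1,\,2r-1)$. The first branch
contributes $m=\min(t_1,1-t_1)\le\min(t_2,1/2)$, so
\[
I\le m+(1-m)(2r-1)=2r-1+2m(1-r)\le r.
\]
\end{itemize}
In each case the cost is $D_2(r)$.
\end{proof}

We finally compare with the other strategies. In DDF, a relay that is to
decode a message of rate $R$ listens for a fraction at least
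$\min\{1,R/\log(1+|g_{sr}|^2)\}$. As in \cite{KOD}, either both relays
decode the whole message, or the message is split into two parts, one
for each branch.

\begin{lem}\label{lem:sub}
For $0<r<1$, both forms of DDF have diversity strictly less than $2-2r$.
Any static schedule has diversity at most $2-2r$.
\end{lem}

\begin{proof}
Suppose both relays decode the whole message. Choose $u$ with
$r<u<\min\{1,2r/(2-r)\}$, so that $2(1-r/u)<r$. Take $\alpha_i=u$ and
$\beta_i=1$. When the first-hop SNRs are at most $\rho^u$, we have
$t_i\ge r/u-o(1)$ and hence $I\le2(1-r/u)+o(1)$. Apply
Lemma~\ref{lem:test} at any gain strictly between $2(1-r/u)$ and $r$. It
bounds the diversity by $s=2-2u<2-2r$.

If the message is split, a part with multiplexing gain at least $r/2$
travels on one branch alone. The proof of Lemma~\ref{lem:conv} with
$(p,c)=(1,0)$ applies to that branch. It bounds the diversity by
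$D_1(r/2)=(2-2r)/(2-r)<2-2r$.

For a static schedule, take $(\alpha_i,\beta_i)=(r,1)$ if $t_1+t_2\le1$,
and $(\alpha_i,\beta_i)=(1,r)$ otherwise. Then $I\le r$ and $s=2-2r$.
Lemma~\ref{lem:test} and continuity in $r$ finish the proof.
\end{proof}

Since $2-2r\le D_2(r)$, Lemmas~\ref{lem:parach}--\ref{lem:sub} prove
Theorem~\ref{thm:par}. The inequality is strict for $0<r<1/2$, so in that
range no static schedule is optimal either.

\section{Concluding Remarks}

The two gaps in the proof of Lemma~\ref{lem:ddf} explain the third case
of Theorem~\ref{thm:single}. The gap $(p-\alpha)(p-\beta)$ shows that the
cheapest outage fades only one hop. The gap $(p-2r)(c-\gamma)$ shows
that it leaves the direct link at full strength as long as $r<p/2$. This
gap changes sign at $r=p/2$, where static QMF takes over. Our argument
does not determine the DMT for hops of unequal strength, which
\cite{KOD} left open.

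\appendices

\section{Proof of Lemma~\ref{lem:code}}

This is a random coding argument. Following \cite{ADT}, we divide the
QMF error events according to whether the relay's quantized observation
is the true one. Take rate $R=r\log\rho-15$, which has multiplexing gain
$r$. Draw all code symbols independently and uniformly from the unit
disc, so the power constraints always hold. If $X$ is such a symbol and
$g$ is a gain with exponent $\xi$, integrating over the whole plane gives
\begin{equation}\label{eq:ball}
\E\,e^{-|v-gX|^2}\le\min(1,|g|^{-2})\le\rho^{-\xi}
\qquad\text{for all }v\in\mathbb C.
\end{equation}
Fix $\rho$ and the gains.

\emph{QMF.} The source sends a word $x(m)$ for message $m$. The relay
listens for the first $k=\lceil tn\rceil$ slots and rounds its samples to
the nearest $q\in\mathbb Z[i]^k$. It then sends $u(q)$, a word drawn
independently for each $k$ and $q$ and set to zero in the first $k$
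slots. Let $x^k(m)$ denote the first $k$ symbols of $x(m)$. The
destination picks the message with the largest score
\[
W(m)=\sum_{q'\in\mathbb Z[i]^k}
e^{-\|q'-g_{sr}x^k(m)\|^2}\;e^{-\|y_d-g_{sd}x(m)-g_{rd}u(q')\|^2}.
\]
For the true message, the term $q'=q$ is at least
$\exp(-2\|z_r\|^2-k-\|z_d\|^2)$. This exceeds $e^{-5n}$ with probability
tending to one as $n\to\infty$.

For a wrong message $m$, condition on the transmitted words and the
noise. This fixes $q$, $u(q)$ and $y_d$, and leaves the joint law of
$x(m)$ and the other words $u(q')$ unchanged.
\begin{itemize}
\item In the term $q'=q$, apply \eqref{eq:ball} in each slot to the
active link out of the source with the largest exponent. The term has
mean at most $\rho^{-nI_1}$.
\item In the terms $q'\ne q$, replacing every $u(q')$ by one fresh word
leaves the mean unchanged. The second factor is then free of $q'$. The
first factor sums to at most $8^k$, since
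$\sum_{l\in\mathbb Z}e^{-(l-v)^2}\le1+\sqrt\pi<\sqrt8$ for real $v$. To the
second factor apply \eqref{eq:ball} in each slot, using the active link
into the destination with the largest exponent. Its mean is at most
$\rho^{p-nI_2}$, where $\rho^p$ accounts for rounding $tn$ up.
\end{itemize}
Thus $\E W(m)\le9^n\rho^{p-nI}$. By Markov's inequality and the union
bound, some wrong message reaches $e^{-5n}$ with probability at most
$e^{nR}(9e^5)^n\rho^{p-nI}$. This tends to zero if $I\ge r$.

On the parallel network, use independent codebooks on the branches and
multiply the two scores. The conditional means multiply, and the bound
becomes $e^{nR}(9e^5)^{2n}\rho^{2-nI}$. It again tends to zero if
$I\ge r$, because $(9e^5)^2<e^{15}$.

\emph{DDF.} Let $\alpha\ge r$. After $k=\lceil rn/\alpha\rceil$ slots
the relay decodes with the score $e^{-\|y_r^k-g_{sr}x^k(m)\|^2}$. In the
remaining slots it sends an independent word $u(\hat m)$ for its estimate
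$\hat m$. The destination uses the score
$e^{-\|y_d-g_{sd}x(m)-g_{rd}u(m)\|^2}$. By the union bound, we may
analyze the destination as if the relay always sent the correct word. By
\eqref{eq:ball}, a wrong message has mean score at most $\rho^{-nr}$ at
the relay and at most $\rho^{p-nI_2}$ at the destination. As above, the
error probability tends to zero if $I_2\ge r$.

\emph{Averaging over the fading.} By hypothesis, these bounds apply at
all gains with $s<d$, and they are uniform in the gains. For large $n$,
some code in the ensemble therefore has
$P_e\le\Prob(s\ge d)+\rho^{-d}$. A link with average SNR $\rho^a$ and
exponent $\xi$ satisfies
$\Prob(a-\xi\ge v)\le\Prob(|g|^2\le\rho^{a-v})\le\rho^{-v}$ for
$0<v\le a$. Hence $\E\rho^{a-\xi}\le1+a\log\rho$. The links are
independent, so
$\Prob(s\ge d)\le\rho^{-d}\,\E\rho^{s}\le\rho^{-d+o(1)}$.\qed

\section{Proof of Lemma~\ref{lem:test}}

Fix a code, a state, and gains with
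\begin{equation}\label{eq:box}
|g_{sr}|^2\le\rho^\alpha,\qquad|g_{rd}|^2\le\rho^\beta,\qquad
|g_{sd}|^2\le\rho^\gamma.
\end{equation}
Following Kramer \cite{Kra}, we treat the mode $M_j$ as part of the
relay's input $U_j=(M_j,x_r[j])$. Write $\mathsf I$ for mutual
information. The channel is memoryless and $U_j$ is a function of the
relay's past observations. The chain rule thus gives the cut-set
inequalities of Cover and El Gamal \cite{CE}:
\[
\mathsf I(x_s^n;y_d^n)\le\min\Big\{
\sum_{j=1}^n\mathsf I\big(x_s[j];\,y_r[j],y_d[j]\mid U_j\big),\ \
\sum_{j=1}^n\mathsf I\big(x_s[j],U_j;\,y_d[j]\big)\Big\}.
\]

Consider either sum. Let $\xi_j$ be the largest of $\alpha,\beta,\gamma$
among the links that cross this cut and are active in mode $M_j$. Let
$P_j=\E\big[|x_s[j]|^2+|x_r[j]|^2\mid M_j\big]$. In the first sum the
relay's signal is known and can be subtracted. In the second,
conditioning on $M_j$ costs at most $\log2$. Given $M_j$, what remains is
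a Gaussian channel with a single input or a single output, whose squared
gains add up to at most $2\rho^{\xi_j}$. The $j$th term is therefore at
most
\[
\log2+\E\log(1+2\rho^{\xi_j}P_j)
\le\E[\xi_j]\log\rho+\log2+\E\log(1+2P_j).
\]
The average of $\E[\xi_j]$ over $j$ is $I_1$ for the first sum and $I_2$
for the second. The average of $\E P_j$ is at most $2$. Jensen's
inequality gives
\[
\mathsf I(x_s^n;y_d^n)\le n(I\log\rho+\log10).
\]
The branches of the parallel network are independent channels, so their
total mutual information is at most the sum of two such bounds. In both
networks, Fano's inequality shows that the error probability at these
gains is at least $1-(I\log\rho+6)/R$. The multiplexing gain exceeds $r$,
so for $I\le r$ and large $\rho$ this is at least a constant $\eta>0$.

Now take the $\alpha$ of the hypothesis and condition on first-hop gains
with $|g_{sr}|^2\le\rho^\alpha$. This fixes $t$, and the hypothesis
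supplies a state with $I\le r$ and $s\le d$. The remaining gains are
independent of the first hop. A link with average SNR $\rho^a$ satisfies
\[
\Prob(|g|^2\le\rho^\xi)=1-\exp(-\rho^{\xi-a})\ge\tfrac12\rho^{\xi-a}
\qquad(\xi\le a).
\]
Apply this to the remaining links to bound the conditional probability
of \eqref{eq:box}, and then to the first hop. There are at most four
fading links, so $P_e\ge\eta\rho^{-d}/16$.\qed

\end{document}
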